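\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bE}{\mathbf E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\sL}{\mathsf L}
\newcommand{\sx}{\mathsf x}
\newcommand{\sm}{\mathsf m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SLE}{SLE}

\begin{document}
\title{Integrability of SLE with many force points\\ via random generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

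\begin{abstract}
Ang, Holden and Sun found the law of a conformal derivative of $\SLE_\kappa(\rho_-;\rho_+)$, and Ang, Sun and Yu added a third force point at the point of differentiation. We determine this law, for every $\kappa>0$, when there are arbitrarily many force points at arbitrary positions to the left of the curve and the right force point need not lie at the origin. The moments are mixed fractional moments of a single random power series, whose integer moments are Jack hypergeometric functions. We identify the exact range of finite moments, and we compute the joint moments of all higher derivatives, which determine the law of the whole conformal map. With many force points on both sides we obtain a weighted version of the formula. The proofs do not use Liouville quantum gravity.
\end{abstract}

\section{Introduction}

The Schramm-Loewner evolution (SLE) \cite{Sch} is a family of conformally invariant random curves. Its variant $\SLE_\kappa(\underline\rho)$ is attracted or repelled by finitely many boundary points, called force points, and describes the flow lines of a Gaussian free field with piecewise constant boundary values \cite{MS}. A basic observable is the derivative $\psi'(1)$ of the map which uniformizes the region to the right of the curve. It measures how close the curve comes to the point $1$.

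Ang, Holden and Sun \cite[Theorem 1.1]{AHS} computed the moments of $\psi'(1)$ for force points at $0^-$ and $0^+$, using conformal welding and Liouville conformal field theory. Ang, Sun and Yu \cite{ASY} extended the formula to force points at $0^-,0^+,1$. They prove it for $\kappa<4$ and note that it extends by duality. This is the most general earlier result that we know. In both cases all special points lie in $\{0,1,\infty\}$, so the configuration has no conformal moduli. In this paper we solve the problem for a family of configurations with any number of moduli, and we pass from $\psi'(1)$ to the entire map $\psi$.

\subsection{An exact formula for $\SLE_\kappa(\underline\rho)$}\label{sec:main}

Fix $\kappa>0$ and $n\ge1$. Let $\eta$ be an $\SLE_\kappa(\underline\rho)$ in the upper half-plane $\bbH$ from $0$ to $\infty$ with
\begin{itemize}
\item force points $0^-\ge v_1>\dots>v_n$ of weights $\rho_1,\dots,\rho_n$;
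\item a force point $a\in[0^+,1)$ of weight $\rho_+$, and a force point at $1$ of weight $\rho_*$.
\end{itemize}
Any of the weights may be zero. We assume throughout that
\begin{equation}\label{eq:range}
\rho_1+\dots+\rho_k>-2\quad(1\le k\le n),\qquad \rho_+>-2,\qquad \rho_++\rho_*>\tfrac\kappa2-4 .
\end{equation}
The first two conditions ensure that $\eta$ can be continued until it separates $1$ from $\infty$. The third is the usual condition for $\eta$ to avoid $1$. If $\rho_++\rho_*\le-2$, the curve ends when it hits $(1,\infty)$.

When $1\notin\eta$, let $(\ell_-,\ell_+)$ be the component of $\R\setminus\eta$ containing $1$, and let $D$ be the adjacent component of $\bbH\setminus\eta$. Let $\psi:D\to\bbH$ be the conformal map which fixes $1$ and sends $(a\vee\ell_-,\ell_+)$ onto $(a,\infty)$. For $a=0^+$ this is the map of \cite{AHS,ASY}. We record positions by
\[
\sx(z)=\frac{a-z}{1-z},\qquad x_0=\sx(0),\qquad x_j=\sx(v_j),
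\]
so that $0\le x_0\le\dots\le x_n<1$. Set
\[
\theta=\frac4\kappa,\quad c=\frac{2(\rho_++2)}\kappa,\quad \nu=\frac{2(\rho_++\rho_*+4)}{\kappa}-1,\quad
\lambda_0=\frac{c\nu}\theta,\quad \lambda_*=-\frac{(c-\nu)^2}{4\theta}.
\]
Then $c,\nu>0$. Given $\lambda$, define
\[
A,B=\frac{c-\nu}2\pm\sqrt{\theta(\lambda-\lambda_*)},\qquad\text{so that}\qquad A+B=c-\nu,\quad AB=-\theta\lambda .
\]
For $\lambda<\lambda_0$ both numbers have real part less than $c$. For $\lambda<\lambda_*$ we have $B=\overline A$.

For a partition $Y$, let $[z]_Y=\prod_i(z-(i-1)\theta)_{Y_i}$, where $(z)_k$ is the rising factorial. Let $C_Y$ be the Jack polynomial with parameter $\alpha=1/\theta$, normalized by $\sum_{|Y|=k}C_Y(y)=(\sum_i y_i)^k$. For $y\in[0,1]^N$ put
\begin{equation}\label{eq:Phi}
F_N(y)=\sum_{Y}\frac{[A]_Y[B]_Y}{[c+(N-1)\theta]_Y}\frac{C_Y(y)}{|Y|!},\qquad
\Phi_N(y)=F_N(y)\prod_{i=0}^{N-1}\frac{\Gamma(c-A+i\theta)\Gamma(c-B+i\theta)}{\Gamma(c+i\theta)\Gamma(\nu+i\theta)},
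\end{equation}
where $Y$ has at most $N$ rows. Thus $F_N$ is the Jack hypergeometric function ${}_2F_1$.

Proposition~\ref{prop:phi} shows that for $\lambda<\lambda_*$ there is a random probability generating function $\phi(y)=\sum_{k\ge0}p_ky^k$, unique in law, such that $\phi(0)>0$ a.s.\ and
\begin{equation}\label{eq:phi}
\bE_\lambda[\phi(y_1)\cdots\phi(y_N)]=\Phi_N(y_1,\dots,y_N)\qquad\text{for all }N\ge1 .
\end{equation}
Its law depends only on $\kappa,\rho_+,\rho_*$ and $\lambda$.

\begin{theorem}\label{thm:main}
Let $\kappa>0$ and assume \eqref{eq:range}. Then $1\notin\eta$ a.s., and for every $\lambda<\lambda_*$,
\begin{equation}\label{eq:main}
\E[\psi'(1)^\lambda]=u_\lambda(x_0,\dots,x_n):=\bE_\lambda\Big[\phi(x_0)\prod_{j=1}^n\phi(x_j)^{\rho_j/2}\Big].
\end{equation}
For real $\lambda$, the moment $\E[\psi'(1)^\lambda]$ is finite if and only if $\lambda<\lambda_0=\frac1\kappa(\rho_++2)(\rho_++\rho_*+4-\frac\kappa2)$.
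\end{theorem}

Formula \eqref{eq:main} gives a Laplace transform on a half-line, so it determines the law of $\psi'(1)$. It also leads to expressions for all moments in which $\phi$ does not appear. Let $G(z)=\Gamma_{\sqrt\kappa/2}(\frac{\sqrt\kappa}2z)$, with the double gamma function as defined in \cite[Section 3.1]{AHS}, and put
\[
\sm(\lambda,p)=\frac{G(c-A)\,G(c-B)\,G(c+p\theta)\,G(\nu+p\theta)}{G(c)\,G(\nu)\,G(c-A+p\theta)\,G(c-B+p\theta)} .
\]
For $l\in\mathbb Z_{\ge0}^n$, let $\Phi[l]$ be the value of $\Phi_{1+l_1+\dots+l_n}$ at the point in which $x_0$ is listed once and $x_j$ is listed $l_j$ times.

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{thm:main} the following hold.
\begin{enumerate}
\item[(a)] If $n=1$, $v_1=0^-$ and $a=0^+$, then $\E[\psi'(1)^\lambda]=\sm(\lambda,1+\rho_1/2)$ for all $\lambda<\lambda_0$.
\item[(b)] If $\rho_j=2l_j$ with $l\in\mathbb Z_{\ge0}^n$, then $\E[\psi'(1)^\lambda]=\Phi[l]$ for all $\lambda<\lambda_0$.
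\item[(c)] For general weights and $\lambda<\lambda_*$,
\[
\E[\psi'(1)^\lambda]=\sum_{k\in\mathbb Z_{\ge0}^n}\ \sum_{0\le l\le k}\Phi[l]\prod_{j=1}^n(-1)^{k_j-l_j}\binom{\rho_j/2}{k_j}\binom{k_j}{l_j},
\]
where the indices $k_j$ with $\rho_j<0$ are summed last. For any real $\lambda$ and any $\mu<\lambda\wedge\lambda_*$,
\[
\E[\psi'(1)^\lambda]=\sum_{k\ge0}\binom{\mu-\lambda}k\sum_{l=0}^k(-1)^{k-l}\binom kl\E[\psi'(1)^{\mu-l}].
\]
\end{enumerate}
\end{corollary}

Part (a) recovers the formulas of \cite{AHS} (where $\rho_*=0$) and \cite{ASY}. In terms of the function $F$ of those papers, $\sm$ equals $F(\sqrt\kappa(1-A),\dots)/F(\sqrt\kappa,\dots)$.\footnote{Our relation between $\lambda$ and $A$ agrees with the exponent in \cite[Theorem 1.2]{ASY}. In the arXiv version of their moment formula the factor $4-\rho_1-\sqrt\kappa\beta$ appears to be a misprint for $4+\rho_1-\sqrt\kappa\beta$.}

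\subsection{Higher derivatives, and force points on both sides}

Our second result describes the whole map $\psi$. Assign degree $k$ to the random variable $d_k=\psi^{(k+1)}(1)/\psi'(1)$, $k\ge1$. Let $\mathfrak D$ be the algebra of differential operators generated by the polynomials in $x_0,\dots,x_n$ and the vector fields
\[
\Theta_l=\sum_{j=0}^nx_j^l(1-x_j)\partial_{x_j},\qquad l\ge1 .
\]

\begin{theorem}\label{thm:jet}
In the setting of Theorem~\ref{thm:main}, let $P$ be a polynomial of degree at most $K$ in $d_1,d_2,\dots$. The finite recursion \eqref{eq:recursion} produces $\cD_0,\dots,\cD_K\in\mathfrak D$, with coefficients rational in $\lambda$, such that
\[
\E[\psi'(1)^\lambda P]=\sum_{i=0}^K\cD_iu_{\lambda+i}(x_0,\dots,x_n)\qquad\text{for }\lambda<\lambda_*-K .
\]
These moments determine the law of $\psi$. In the case of Corollary~\ref{cor}(a) the right side has the form $\sum_iR_i(\lambda)\sm(\lambda+i,1+\rho_1/2)$ with rational $R_i$, and the identity holds for all $\lambda<\lambda_0-K$ other than their poles.
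\end{theorem}

For example, \eqref{eq:schwarzian} gives the moments involving the Schwarzian derivative for $\SLE_\kappa(\rho_-;\rho_+)$.

Now add force points $0^+\le v_{-1}<\dots<v_{-r}<a$ of weights $\rho_{-1},\dots,\rho_{-r}$, and let $x_j=\sx(v_j)$ also for $j<0$. The marked domain $D$ then has random moduli $y_j=\sx(\psi(v_j\vee\ell_-))$, $j<0$, where $\psi(\ell_-)$ is the limit from the right along $\R$. Put $q_0=(c\wedge\nu)/\theta$ and $\rho_0=2$.

\begin{theorem}\label{thm:two}
In addition to \eqref{eq:range}, assume that $\rho_{-1}+\dots+\rho_{-k}>-2$ and $\rho_{-k}+\dots+\rho_{-r}>-2q_0$ for $1\le k\le r$. For $\lambda<\lambda_*$, let $w_\lambda(y)=\bE_\lambda[\prod_{j<0}\phi(y_j)^{\rho_j/2}]$. Then
\[
\E\big[\psi'(1)^\lambda\,w_\lambda(y_{-r},\dots,y_{-1});\ 1\notin\eta\big]=\bE_\lambda\Big[\prod_{j=-r}^n\phi(x_j)^{\rho_j/2}\Big].
\]
\end{theorem}

The extra hypothesis holds, for instance, when the new weights are nonnegative. We do not obtain a formula without the factor $w_\lambda$ when $r\ge1$, and we do not treat force points in $(1,\infty)$.

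\subsection{The method and its relation to earlier work}

The proof of \eqref{eq:main} has three steps.
\begin{enumerate}
\item Parametrize $\eta$ by the logarithm of the conformal derivative. When $\rho_j=2$ for all $j\ge1$, the equation for the moment is the one that Kaneko \cite{Kan} and Yan \cite{Yan} found for $F_N$.
\item For $\lambda<\lambda_*$, the $\Phi_N$ are the generating functions of an exchangeable sequence. De Finetti's theorem then gives $\phi$.
\item The right side of \eqref{eq:main} is a bounded holomorphic function of the weights on a product of half-planes. Hence the equation extends from even weights to all weights, and we get a bounded martingale.
\end{enumerate}

The terms of the series $\Phi_N(1,\dots,1)$ form a probability measure on partitions. These are one-sided cases of the $zw$-measures from harmonic analysis on $U(\infty)$ and their Jack deformation \cite{BO,Ols}. The consistency in Step 2 is a known feature of that theory, and $\phi$ corresponds to a random boundary point in the sense of Okounkov and Olshanski \cite{OO}. We include short proofs of what we need. The new point is that the fractional moments of $\phi$ solve the SLE problem.

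The time change in Step 1 is standard in boundary estimates for SLE. With one force point the exponent $\lambda_0$ appears in \cite{MWu}. Miller and Werner \cite{MWe} recently showed that several formulas for conformal loop ensembles, first proved using quantum gravity, also follow from explicit SLE martingales. Theorem~\ref{thm:jet} uses the Virasoro action on local martingales of Bauer and Bernard \cite{BB} and Kyt\"ol\"a \cite{Kyt}. Chavez and Pickrell \cite{CP} used a similar symmetry to compute moments of Taylor coefficients for Werner's loop measure.

\bigskip
\noindent{\bf Organization of the paper.} Section~\ref{sec:phi} constructs $\phi$ and studies its fractional moments. Section~\ref{sec:mart} turns these into martingales and proves Theorem~\ref{thm:two}. Section~\ref{sec:range} finds the range of finite moments and proves Theorem~\ref{thm:main} and Corollary~\ref{cor}. Theorem~\ref{thm:jet} is proved in Section~\ref{sec:jet}.

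\section{Hypergeometric series and the random generating function}\label{sec:phi}

This section does not involve SLE. We recall facts about $F_N$ in Section~\ref{sec:jack}, construct $\phi$ in Section~\ref{sec:construct}, and derive a differential equation for its fractional moments in Section~\ref{sec:frac}.

\subsection{Preliminaries on Jack hypergeometric series}\label{sec:jack}

By \cite[Section VI.10]{Mac}, $C_Y$ is symmetric with nonnegative coefficients, it vanishes if fewer variables are nonzero than $Y$ has rows, and
\begin{equation}\label{eq:eval}
\frac{C_Y(1^N)}{|Y|!}=\frac{[N\theta]_Y}{\prod_{\square\in Y}(\mathrm{arm}(\square)+\theta\,\mathrm{leg}(\square)+1)(\mathrm{arm}(\square)+\theta\,\mathrm{leg}(\square)+\theta)} .
\end{equation}

\begin{proposition}[\cite{Kan,Yan}]\label{prop:kaneko}
$F_N$ is the unique symmetric function which is analytic at the origin, equals $1$ there, and satisfies for $1\le i\le N$
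\begin{equation}\label{eq:kaneko}
\Big(y_i(1-y_i)\partial_i^2+\big(c-(A+B+1)y_i\big)\partial_i+\theta\sum_{j\ne i}\frac{1-y_j}{y_i-y_j}(y_i\partial_i-y_j\partial_j)\Big)F=AB\,F .
\end{equation}
\end{proposition}

This is the usual system with third parameter $c+(N-1)\theta$, rewritten using $y_i+\frac{y_i(1-y_i)}{y_i-y_j}=\frac{y_i(1-y_j)}{y_i-y_j}$.

\begin{lemma}\label{lem:sum}
The series $F_N$ converges absolutely on $[0,1]^N$, and its sum is entire in $\lambda$. For $\lambda\le\lambda_*$ its coefficients are nonnegative.
\end{lemma}
\begin{proof}
The product $[A]_Y[B]_Y$ consists of factors $(A+t)(B+t)=(t+\frac{c-\nu}2)^2+\theta(\lambda_*-\lambda)$ with $t$ real. These are nonnegative for $\lambda\le\lambda_*$. On a disk $|\lambda-\lambda_*|\le R$ they are bounded in modulus by their values at $\lambda_*-R$. So it suffices to prove convergence at $1^N$ for $\lambda<\lambda_*$. Drop the leg lengths from the denominator of \eqref{eq:eval}. The term of index $Y$ is then bounded by a product over $1\le i\le N$, in which the $i$th row, of length $k$, contributes
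\[
\frac{|(A-(i-1)\theta)_k|^2\,((N-i+1)\theta)_k}{(c+(N-i)\theta)_k\,k!\,(\theta)_k}=O\big((1+k)^{-1-\nu-2(i-1)\theta}\big).
\]
This is summable in $k$ because $\nu>0$.
\end{proof}

\subsection{Construction of $\phi$}\label{sec:construct}

In the rest of Section~\ref{sec:phi} we fix $\lambda<\lambda_*$.

\begin{proposition}\label{prop:phi}
There is a random probability generating function $\phi$, unique in law, which satisfies \eqref{eq:phi}. Almost surely $\phi(0)>0$, and $\bE_\lambda[\phi(0)^p]=\sm(\lambda,p)<\infty$ for all $p>-q_0$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:sum} the coefficients of $F_N$ are nonnegative and summable. Since $(1-t)kt^{k-1}\le1$ on $[0,1]$, dominated convergence gives $(1-y_N)\partial_NF_N\to0$ as $y_N\uparrow1$. Letting $y_N\uparrow1$ in \eqref{eq:kaneko} for $i<N$, we find that $F_N(\cdot,1)$ solves the system in $N-1$ variables. By Proposition~\ref{prop:kaneko} it equals $F_N(0,\dots,0,1)F_{N-1}$. The constant is a classical Gauss sum:
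\[
F_N(0,\dots,0,1)={}_2F_1(A,B;z;1)=\frac{\Gamma(z)\Gamma(z-A-B)}{\Gamma(z-A)\Gamma(z-B)},\qquad z=c+(N-1)\theta .
\]
Therefore $\Phi_N(\cdot,1)=\Phi_{N-1}$ and $\Phi_N(1^N)=1$. So the $\Phi_N$ are the joint generating functions of an infinite exchangeable sequence of nonnegative integers. By de Finetti's theorem this sequence is conditionally i.i.d.\ given a random distribution, whose law is unique. Let $\phi$ be its generating function.

Malmst\'en's formula $\log\Gamma(z)=\int_0^\infty\big((z-1)e^{-t}+\frac{e^{-zt}-e^{-t}}{1-e^{-t}}\big)\frac{dt}t$ and \eqref{eq:Phi} give, for positive integers $p$,
\begin{equation}\label{eq:levy}
\log\bE_\lambda[\phi(0)^p]=-\int_0^\infty(1-e^{-p\theta t})\,\Pi(t)\,dt,\qquad
\Pi(t)=\frac{e^{-ct}(e^{At}-1)(e^{Bt}-1)}{t(1-e^{-t})(1-e^{-\theta t})}.
\end{equation}
We have $\Pi\ge0$ since $B=\overline A$. Also $\Pi(t)=O(1/t)$ at $0$ and $\Pi(t)=O(e^{-(c\wedge\nu)t})$ at $\infty$. Let $\zeta$ be the value at time $1$ of the driftless subordinator with L\'evy density $\Pi$. Then $\phi(0)$ and $e^{-\theta\zeta}$ lie in $[0,1]$ and have the same integer moments, hence the same law. So $\phi(0)>0$, and \eqref{eq:levy} holds for all $p>-q_0$.

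By definition, for $\operatorname{Re}z>0$,
\[
\log G(z)=\int_0^\infty\Big(\frac{e^{-zt}}{(1-e^{-t})(1-e^{-\theta t})}+Q_t(z)\Big)\frac{dt}t,
\]
where $Q_t$ is a polynomial of degree two. Now $\log\sm(\lambda,p)$ is a third-order difference of $\log G$, with steps $-A,-B,p\theta$. So $Q_t$ cancels, and what remains is the right side of \eqref{eq:levy}.
\end{proof}

\begin{lemma}\label{lem:omega}
Let $\phi$ be any probability generating function with $\phi(0)>0$, and let $k\ge1$. The function $\omega_k(y)=(y(1-y))^k\phi^{(k)}(y)/\phi(y)$ tends to $0$ at both endpoints of $(0,1)$. For every $\delta\in(0,1)$ it satisfies $0\le\omega_k\le C_{k,\delta}\,\phi(0)^{-\delta}$, where the constant does not depend on $\phi$.
\end{lemma}
\begin{proof}
By H\"older's inequality,
\[
\phi(y)\omega_k(y)\le\sum_jp_jy^j(j(1-y))^k\le\phi(y)^{1-\delta}\Big(\sum_jp_jy^j(j(1-y))^{k/\delta}\Big)^\delta .
\]
The last sum is bounded because $y^j\le e^{-j(1-y)}$. As $\phi(y)\ge\phi(0)$, this proves the bound. The first sum tends to $0$ at both endpoints by dominated convergence.
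\end{proof}

\subsection{Fractional moments}\label{sec:frac}

We treat Theorems~\ref{thm:main} and \ref{thm:two} together, the former being the case $r=0$. Put $N_j=\rho_j/2$, so that $N_0=1$, and let $S_k=N_{-r}+\dots+N_k$. The hypotheses of either theorem imply
\begin{equation}\label{eq:S}
S_k>-q_0\qquad(-r\le k\le n).
\end{equation}
On $\Delta=\{0\le x_{-r}\le\dots\le x_n\le1\}$ define $u^\phi(x)=\prod_j\phi(x_j)^{N_j}$ and $u=u_\lambda=\bE_\lambda[u^\phi]$. Let
\[
\Delta'=\{x\in\Delta:0<x_{-r},\ x_n<1\},\qquad
\Delta''=\{x\in\Delta:x_j=0\text{ for }j<0,\ 0<x_1,\ x_n<1\}.
\]
On $\Delta''$ we view $u$ as a function of $x_0,\dots,x_n$, and read $x_j\partial_j$ as zero for $j<0$. Define
\[
\cG_0=\frac1\theta\Big(x_0(1-x_0)\partial_0^2+\big(c-(c-\nu+1)x_0\big)\partial_0\Big),\qquad
\cG=\cG_0+\sum_{j\ne0}\frac{1-x_j}{x_0-x_j}(N_jx_0\partial_0-x_j\partial_j).
\]

\begin{proposition}\label{prop:u}
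Assume \eqref{eq:S}.
\begin{enumerate}
\item[(i)] The function $u$ is continuous on $\Delta$. On each of $\Delta'$ and $\Delta''$ it has continuous derivatives of all orders, including at the boundary points which belong to that set.
\item[(ii)] We have $(\cG+\lambda)u=0$ at every point of $\Delta'$ or $\Delta''$ where $x_0>0$ and $x_0\ne x_j$ for all $j\neq0$.
\item[(iii)] If $r=0$ and $k\ge1$, then $\Theta_{l_1}\cdots\Theta_{l_k}u$ extends continuously to $\Delta$ and vanishes at $(0,\dots,0)$ and $(1,\dots,1)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $q=\max(0,-\min_kS_k)<q_0$ and $x_{n+1}=1$. Since $\phi$ is nondecreasing and $\phi(1)=1$,
\begin{equation}\label{eq:telescope}
u^\phi(x)=\prod_{k=-r}^n\Big(\frac{\phi(x_k)}{\phi(x_{k+1})}\Big)^{S_k}\le\phi(0)^{-q}.
\end{equation}
By Lemma~\ref{lem:omega}, on compact subsets of $\Delta'$ each derivative of $u^\phi$ is bounded by $C\phi(0)^{-q-\delta}$, where $\delta>0$ is as small as we wish and $C$ is deterministic. The same holds on $\Delta''$. Indeed, there $\phi^{(k)}(x_0)\le\phi^{(k)}(x_1)\le C\phi(0)^{-\delta}\phi(x_1)$, and we can apply \eqref{eq:telescope} with $x_0$ moved to $x_1$. These bounds are integrable by Proposition~\ref{prop:phi}, so (i) follows by dominated convergence.

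For (iii), note that $y(1-y)\omega_k'=k(1-2y)\omega_k+\omega_{k+1}-\omega_1\omega_k$. Hence $\Theta_{l_1}\cdots\Theta_{l_k}u^\phi$ equals $u^\phi$ times a polynomial in the $x_j$ and $\omega_i(x_j)$, each monomial of which contains some $\omega_i(x_j)$. Lemma~\ref{lem:omega} and dominated convergence give (iii).

For (ii), fix the point $x$ and let $\mathbf N=(N_j)_{j\ne0}$ be complex. The ratio $(\cG+\lambda)u^\phi/u^\phi$ is an affine function of $\mathbf N$ whose coefficients are bounded by $C\phi(0)^{-\delta}$. By \eqref{eq:telescope}, the function
\[
\mathcal E(\mathbf N)=\bE_\lambda[(\cG+\lambda)u^\phi(x)]
\]
is holomorphic on the convex open set where $\operatorname{Re}S_k>-q_0$ for all $k$. Moreover $\mathcal E(\mathbf N)/\prod_{j\ne0}(1+N_j)$ is bounded on the subset where all $\operatorname{Re}N_j>0$.

If the $N_j$ are positive integers, then $u$ is the function $\Phi_{S_n}$ with $x_j$ listed $N_j$ times. In that case $\partial_ju$ is the sum of the derivatives in these $N_j$ variables. So equation \eqref{eq:kaneko} for the variable $x_0$ says exactly that $\mathcal E(\mathbf N)=0$. A bounded holomorphic function on the right half-plane which vanishes at the positive integers is zero (Carlson's theorem). Applying this to one variable at a time gives $\mathcal E=0$ when all $\operatorname{Re}N_j>0$. By the identity theorem, $\mathcal E$ vanishes on its whole domain.
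\end{proof}

\section{SLE observables via the random generating function}\label{sec:mart}

In this section we show that $\cG$ is the generator of the SLE in suitable coordinates, and then apply optional stopping. We continue to allow $r\ge0$.

\subsection{Parametrization by the conformal derivative}

Let $(g_t)$ be the Loewner maps of $\eta$, with hulls $K_t$ and driving function $W$. Let $V^j$, $V$ and $U$ be the force point processes started from $v_j$, $a$ and $1$. We use the following facts from \cite[Section 2.2 and Theorem 1.3]{MS}. Each force point process $X$ satisfies $dX=2\,dt/(X-W)$ in integrated form, and
\[
dW=\sqrt\kappa\,d\beta+\Big(\frac{\rho_+}{W-V}+\frac{\rho_*}{W-U}+\sum_{j\ne0}\frac{\rho_j}{W-V^j}\Big)dt
\]
for a Brownian motion $\beta$. The weak order of the points is preserved, and the times at which $W$ meets a force point have Lebesgue measure zero. The curve is continuous up to and including the continuation threshold, and tends to $\infty$ if that threshold is not reached. Under our hypotheses it is not reached before $\tau=\inf\{t:W_t=U_t\}\in(0,\infty]$.

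For $t<\tau$ set $V^0=W$ and
\[
\psi_t=a+(1-a)\frac{g_t-V_t}{U_t-V_t},\qquad s(t)=\log\psi_t'(1),\qquad x_j=\frac{V_t-V^j_t}{U_t-V^j_t}.
\]
At $t=0$ we have $s=0$, and the $x_j$ are the numbers defined in the introduction.

\begin{lemma}\label{lem:sde}
The function $s$ is continuous and strictly increasing. Let $T=s(\tau-)$. In the time variable $s\in[0,T)$, for a Brownian motion $\widetilde\beta$,
\begin{align*}
dx_j&=\frac{x_j(1-x_j)}{x_j-x_0}\,ds\qquad(j\ne0),\\
dx_0&=\sqrt{\tfrac2\theta x_0(1-x_0)}\,d\widetilde\beta+\Big(\frac{c-(c-\nu+1)x_0}\theta+\mathsf e_s\Big)ds,\qquad
\mathsf e_s=\sum_{j\ne0}N_j\frac{x_0(1-x_j)}{x_0-x_j}.
\end{align*}
\end{lemma}
\begin{proof}
Let $J=U-W$. Then $V-W=Jx_0$ and $V^j-W=J\frac{x_0-x_j}{1-x_j}$. We have $d\log g_t'(1)=-2J^{-2}dt$, and $d\log(U-X)=-\frac{2\,dt}{J(X-W)}$ for each force point process $X$ other than $U$. Since $1-x_j=(U-V)/(U-V^j)$, this gives
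\begin{equation}\label{eq:ds}
ds=\frac{2(1-x_0)}{x_0}\frac{dt}{J^2},\qquad d\log(1-x_j)=\frac{x_j}{x_0-x_j}\,ds\quad(j\neq0).
\end{equation}
It\^o's formula for $1-x_0=(U-V)/J$ gives
\[
\frac{d(1-x_0)}{1-x_0}=\frac{\sqrt\kappa}J\,d\beta+\Big(\kappa-2-\rho_*-\frac{\rho_++2}{x_0}-\sum_{j\ne0}\rho_j\frac{1-x_j}{x_0-x_j}\Big)\frac{dt}{J^2}.
\]
Now change time, and use $2c/\theta=\rho_++2$ and $2(c-\nu+1)/\theta=\kappa-2-\rho_*$.
\end{proof}

From now on we use the time $s$, and write $\cF_s$ for the time-changed filtration.

\begin{lemma}\label{lem:end}
Almost surely, $T<\infty$ if and only if $1\notin\eta$. On this event $\psi_t\to\psi$ uniformly near $1$ as $t\uparrow\tau$, so that $T=\log\psi'(1)$. Moreover, as $s\uparrow T$, we have $x_j\to1$ for $j\ge0$ and $x_j\to y_j$ for $j<0$.
\end{lemma}
\begin{proof}
Let $\Omega_t$ be the union of $\bbH\setminus K_t$, its reflection, and the real half-line to the right of both $a$ and $K_t$. Then $\psi_t$ maps $\Omega_t$ conformally onto $\C\setminus(-\infty,a]$, so $\Omega_t$ has conformal radius $4(1-a)e^{-s(t)}$ at $1$. By Koebe's theorem, $T<\infty$ exactly when $\eta[0,\tau)$ is at positive distance from $1$. This is equivalent to $1\notin\eta$, because $\eta$ is continuous and transient and does not enter regions it has swallowed.

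In that case the decreasing domains $\Omega_t$ have as kernel the union of $D$, its reflection and $(a\vee\ell_-,\ell_+)$. Carath\'eodory's theorem gives $\psi_t\to\psi$. In particular $g_t'(1)/(U_t-V_t)\to\psi'(1)/(1-a)$. The same argument with $v_j$ in place of $a$ gives $g_t'(1)/(U_t-V^j_t)\to\psi'(1)/(1-\psi(v_j\vee\ell_-))$ for $j<0$. Taking the ratio shows that $x_j\to y_j$.

Next, $\mathsf e_s\,ds=\sum_{j\ne0}N_j((1-x_j)ds-dx_j)$, and these $x_j$ are monotone and bounded. The other coefficients of $dx_0$ are bounded. So $x_0$ has a limit at $T$ on $\{T<\infty\}$. Suppose that the limit is less than $1$. Then $\int_0^\tau J^{-2}dt<\infty$ by \eqref{eq:ds}, so $g_t'(1)$ has a positive limit. Hence $J=(1-a)g_t'(1)e^{-s}/(1-x_0)$ has a limit in $(0,\infty)$. If $\tau<\infty$ this contradicts $J_\tau=0$, and if $\tau=\infty$ it contradicts $\int_0^\tau J^{-2}dt<\infty$. Thus $x_0\to1$, and $x_j\ge x_0$ gives the claim for $j\ge1$.
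\end{proof}

\subsection{The martingale}

\begin{proposition}\label{prop:mart}
For $\lambda<\lambda_*$, the process $M_s=e^{\lambda(s\wedge T)}u_\lambda(x(s\wedge T))$ is a bounded continuous martingale.
\end{proposition}
\begin{proof}
Continuity and boundedness follow from Proposition~\ref{prop:u}(i), Lemma~\ref{lem:end} and $\lambda<0$. The sets $\Delta'$ and $\Delta''$ are convex, so by Proposition~\ref{prop:u}(i) and Whitney's theorem $u$ extends locally from each of them to a $C^2$ function. We may therefore use It\^o's formula while $x$ stays in one of these sets. By Lemma~\ref{lem:sde} the drift of $M$ is $e^{\lambda s}(\cG+\lambda)u\,ds$. It vanishes by Proposition~\ref{prop:u}(ii), since the collision times have measure zero.

If $r=0$, then $x(s)\in\Delta''$ for $0<s<T$, because $V$ is strictly increasing and $V^1$ is strictly decreasing. If $r\ge1$, let $\sigma$ be the first time that $x_0=0$. For $j<0$, the differential
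\[
d\log(V-V^j)=-\frac{2\,dt}{(V-W)(V^j-W)}
\]
is locally integrable before $\sigma$, so $x\in\Delta'$ on $[0,\sigma\wedge T)$. The difference $V-V^j$ is nonnegative and nonincreasing, and it vanishes at $\sigma$. So $x\in\Delta''$ on $[\sigma,T)$.

Thus $M$ is a local martingale on each of these intervals. Exhaust them by stopping times. Bounded convergence at their endpoints then shows that $M$ is a martingale.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
On $\{T=\infty\}$ we have $M_s\to0$. On $\{T<\infty\}$ we have $M_T=\psi'(1)^\lambda w_\lambda(y)$, by Lemma~\ref{lem:end} and $\phi(1)=1$. The theorem is the identity $\E[M_\infty]=M_0$.
\end{proof}

In the rest of the paper $r=0$. Then $w_\lambda=1$, and for every stopping time $\sigma$ and $\lambda<\lambda_*$,
\begin{equation}\label{eq:cond}
\E[e^{\lambda(T-\sigma)}\mid\cF_\sigma]=u_\lambda(x(\sigma))\qquad\text{on }\{\sigma<T\},
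\end{equation}
with the convention $e^{-\infty}=0$.

\section{The range of finite moments and proof of Theorem~\ref{thm:main}}\label{sec:range}

In this section we show that at large times the left force points only perturb the one-dimensional diffusion with generator $\cG_0$. By \eqref{eq:ds} we have $1-x_j(s)\le e^{-s}$ for $j\ge1$. Consequently,
\begin{equation}\label{eq:error}
|\mathsf e_s|\le\frac{Ce^{-s}}{1-x_0}\qquad\text{whenever }1-x_0\ge2e^{-s}.
\end{equation}
For $0<\mu<\lambda_0$, let $H_\mu(y)={}_2F_1(A,B;c;y)$, with $A,B$ defined using $\mu$ in place of $\lambda$. Its coefficients are absolutely summable, so $H_\mu$ is continuous on $[0,1]$ and $|H_\mu'(y)|\le C/(1-y)$. Since $A,B<c$, Euler's identity $H_\mu(y)=(1-y)^\nu{}_2F_1(c-A,c-B;c;y)$ and the Gauss sum show that $H_\mu>0$ on $[0,1]$. Finally,
\[
\cG_0H_\mu=-\mu H_\mu,\qquad\cG_0(1-x_0)^\nu=-\lambda_0(1-x_0)^\nu .
\]

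\begin{lemma}\label{lem:finite}
We have $\E[e^{\lambda T}]<\infty$ for $0<\lambda<\lambda_0$. In particular $T<\infty$ a.s.
\end{lemma}
\begin{proof}
Fix $\lambda_1<\lambda_*$. The product in \eqref{eq:telescope} gives $u^\phi\ge\phi(x_0)^{\max_kS_k}$. So by \eqref{eq:cond}, on $\{\sigma<T\}$,
\begin{equation}\label{eq:kill}
\P[T>\sigma+1\mid\cF_\sigma]\le\pi(x_0(\sigma)),\qquad\text{where }\pi(y)=\frac{1-\bE_{\lambda_1}[\phi(y)^{\max_kS_k}]}{1-e^{\lambda_1}}.
\end{equation}
The function $\pi$ decreases to $0$ as $y\uparrow1$.

Take $\mu\in(\lambda,\lambda_0)$, let $\Lambda=\max H_\mu/\min H_\mu$, and choose $\eps>0$ with $\Lambda e^\lambda\pi(1-\eps)\le\frac12$. The drift of $e^{\lambda s}H_\mu(x_0)$ is $e^{\lambda s}((\lambda-\mu)H_\mu+\mathsf e_sH_\mu')$. By \eqref{eq:error} there is a deterministic $\sigma_0$ such that this is nonpositive when $s\ge\sigma_0$ and $x_0\le1-\eps$.

If $\sigma_k<T$, let $\sigma_k'$ be the first time $s\ge\sigma_k$ with $x_0\ge1-\eps$, and let $\sigma_{k+1}=\sigma_k'+1$. Otherwise let $\sigma_{k+1}=\sigma_k$. In the first case Lemma~\ref{lem:end} gives $\sigma_k'<T$ when $T<\infty$. Optional stopping and Fatou's lemma yield
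\[
\E[e^{\lambda(\sigma_k'-\sigma_k)}\mid\cF_{\sigma_k}]\le\Lambda\qquad\text{on }\{\sigma_k<T\}.
\]
In particular $\sigma'_k$ is finite and less than $T$. By \eqref{eq:kill}, the numbers $a_k=\E[e^{\lambda\sigma_k};\sigma_k<T]$ satisfy $a_{k+1}\le a_k/2$. Hence a.s.\ $T\le\sigma_k$ for some $k$, and
\[
\E[e^{\lambda T}]\le e^{\lambda\sigma_0}+\sum_k\E[e^{\lambda\sigma_{k+1}};\sigma_k<T]\le e^{\lambda\sigma_0}+\Lambda e^\lambda\sum_ka_k<\infty.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:infinite}
We have $\liminf_{s\to\infty}e^{\lambda_0s}\,\P[T>s]>0$. In particular $\E[e^{\lambda_0T}]=\infty$.
\end{lemma}
\begin{proof}
We first find $y'<1$ such that
\begin{equation}\label{eq:support}
\P[T>s,\ x_0(s)<y']>0\qquad\text{for all large }s.
\end{equation}
Since $x_0<x_1$ at almost all times, there are deterministic $s'$ and $0<y'<y''<1$ for which the event $\{T>s',\ x_0(s')<y',\ x_1(s')\ge y''\}$ has positive probability. On this event let $\sigma$ be the first time after $s'$ that $x_0=y'$. Note that $\sigma<T$ if $T<\infty$. The $x_j$ with $j\ge1$ increase, so the drift of $x_0$ on $[s',\sigma)$ is bounded by a constant $C$. The drift of $e^{Rs}(y'-x_0)^2$ is therefore at least
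\[
e^{Rs}\big(R(y'-x_0)^2+\tfrac2\theta x_0(1-x_0)-2C(y'-x_0)\big),
\]
which is nonnegative for all $x_0\in[0,y']$ if $R$ is large. This process, stopped at $\sigma$, is thus a submartingale. It starts from a positive value and vanishes at $\sigma$, which proves \eqref{eq:support}.

Choose $\gamma\in(0,\lambda_0)$ with $\gamma+2\gamma/\nu<1$, put $\mu=\lambda_0-\gamma/2$, and let
\[
\Xi_s=e^{\lambda_0s}\big((1-x_0)^\nu-e^{-\gamma s}H_\mu(x_0)\big).
\]
If $\Xi_s\ge0$ then $1-x_0\ge C^{-1}e^{-\gamma s/\nu}$, so \eqref{eq:error} applies when $s$ is large. The drift of $\Xi$ is then
\[
e^{\lambda_0s}\Big(\tfrac\gamma2e^{-\gamma s}H_\mu(x_0)+O\big(e^{-s}(1-x_0)^{-2}\big)\Big)
=e^{\lambda_0s}\Big(\tfrac\gamma2e^{-\gamma s}H_\mu(x_0)+O\big(e^{-(1-2\gamma/\nu)s}\big)\Big).
\]
This is positive for all $s\ge s_1$, for some deterministic $s_1$. By \eqref{eq:support} we may enlarge $s_1$ so that $E=\{T>s_1,\ \Xi_{s_1}>0\}$ has positive probability. On $E$, stop $\Xi$ at its first zero after $s_1$. This occurs before $T$ if $T<\infty$, since $x_0\to1$. The stopped process is a submartingale, and at time $s$ it lies between $0$ and $e^{\lambda_0s}1_{\{T>s\}}$. Hence $e^{\lambda_0s}\P[T>s]\ge\E[\Xi_{s_1};E]>0$ for $s\ge s_1$.
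\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:end} and \ref{lem:finite}, a.s.\ $1\notin\eta$ and $\psi'(1)=e^T\ge1$. Formula \eqref{eq:main} is \eqref{eq:cond} with $\sigma=0$. Lemmas~\ref{lem:finite} and \ref{lem:infinite} give the range of finite moments.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose first that $\lambda<\lambda_*$. In (a) we have $x_0=x_1=0$, so the claim follows from Proposition~\ref{prop:phi}. Part (b) follows from \eqref{eq:phi}. The left sides are real analytic on $(-\infty,\lambda_0)$ by Theorem~\ref{thm:main}. So are the right sides, by Lemma~\ref{lem:sum} and because the gamma factors are symmetric and holomorphic in $A,B$ for $\operatorname{Re}A,\operatorname{Re}B<c$. This proves (a) and (b).

For (c), insert $\phi(x_j)^{N_j}=\sum_k\binom{N_j}k(\phi(x_j)-1)^k$ in \eqref{eq:main}. If $N_j\ge0$ the binomial coefficients are absolutely summable, and if $N_j<0$ all terms are nonnegative. So the sums with $N_j<0$ can be taken outside the expectation by monotone convergence, and then the others by dominated convergence. Now expand the powers and use \eqref{eq:phi}. The last formula follows from $e^{\lambda T}=e^{\mu T}\sum_k\binom{\mu-\lambda}k(e^{-T}-1)^k$, whose terms are nonnegative.
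\end{proof}

\section{Higher derivatives and proof of Theorem~\ref{thm:jet}}\label{sec:jet}

In this section we apply Virasoro operators to the martingale $M$. The Kac determinant formula will show that the terminal values of the resulting martingales span all polynomials in the derivatives of $\psi$.

\subsection{The Virasoro action on local martingales}

Let $h(\rho)=\frac{\rho(\rho+4-\kappa)}{4\kappa}$ and $\mathbf c=1-\frac{3(\kappa-4)^2}{2\kappa}$. Write $\mathcal Sf=f'''/f'-\frac32(f''/f')^2$ for the Schwarzian derivative. Consider a formal series $f(z)=z+\sum_{k\ge2}f_kz^{1-k}$. For $k\ge1$, let $\xi_k$ be the unique polynomial such that
\[
\delta_kf(z):=\xi_k(f(z))-z^{k+1}f'(z)=O(1/z).
\]
Read coefficient by coefficient, this defines a derivation $\delta_k$ of $\C[f_2,f_3,\dots]$. For example, $\xi_1(z)=z^2-3f_2$ and $\xi_2(z)=z^3-4f_2z-5f_3$. Given finitely many variables $X_i$ and numbers $h_i$, set
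\[
\cL_{-k}=\sum_i\big(\xi_k(X_i)\partial_{X_i}+h_i\xi_k'(X_i)\big)+\delta_k+\frac{\mathbf c}{12}[z^{-k-2}]\mathcal Sf(z).
\]
These operators act on polynomials in the $f_k$ whose coefficients are smooth functions of distinct $X_i$.

\begin{proposition}[{\cite[Section 4]{Kyt}}]\label{prop:kyt}
\leavevmode
\begin{enumerate}
\item[(i)] The $\cL_{-k}$ are the negative modes of a Virasoro representation of central charge $\mathbf c$. The constant function $1$ is a highest weight vector of weight $\sum_ih_i$.
\item[(ii)] If $h_0=h(2)$, then each $\cL_{-k}$ preserves the kernel of
\[
\mathcal A=\frac\kappa2\partial_{X_0}^2+\sum_{i\ne0}\Big(\frac2{X_i-X_0}\partial_{X_i}-\frac{2h_i}{(X_i-X_0)^2}\Big)+\delta,
\]
where $\delta$ is the derivation given by $\delta f(z)=2/(f(z)-X_0)$.
\end{enumerate}
\end{proposition}

To use this we send the point $1$ to infinity. With $s=s(t)$, define
\[
L=e^s,\qquad b=1+\int_0^se^{s'}x_0(s')\,ds',\qquad f=b+L\,(\sx\circ\psi_t\circ\sx^{-1}-1).
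\]
Let $X_j=b-L(1-x_j)$ for $0\le j\le n$, and let $X_+=b-L$ and $X_\infty=b$. Put $\rho_\infty=\kappa-6-\rho_+-\rho_*-\sum_{j\ge1}\rho_j$. Below, $i$ and $i'$ range over $\{+,0,\dots,n,\infty\}$, in this order.

The quantity $\sx(\psi_t(z))$ obeys the same equation as $x_j$ in Lemma~\ref{lem:sde}. In the time $d\hat t=\frac12L^2x_0(1-x_0)\,ds$, that lemma becomes
\begin{equation}\label{eq:hat}
df=\frac{2\,d\hat t}{f-X_0},\qquad dX_i=\frac{2\,d\hat t}{X_i-X_0}\ \ (i\ne0),\qquad dX_0=\sqrt\kappa\,d\hat\beta+\sum_{i\ne0}\frac{\rho_i\,d\hat t}{X_0-X_i},
\end{equation}
with $\hat\beta$ a Brownian motion. This is the coordinate change of \cite{SW}. Initially $f$ is the identity, so $f(z)=z+O(1/z)$ at all times.

Give $b$ and $L$ degree $1$, and give $f_k$ degree $k$. We have $|b|,|X_0|\le L$. By \eqref{eq:hat}, $df_k/ds$ is $L^2x_0(1-x_0)$ times a homogeneous polynomial of degree $k-2$ in $X_0,f_2,f_3,\dots$. Induction on $k$ gives deterministic bounds
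\begin{equation}\label{eq:fk}
|f_k|\le C_kL^k .
\end{equation}

Take $h_i=h(\rho_i)$ and $Z=\prod_{i<i'}|X_i-X_{i'}|^{\rho_i\rho_{i'}/(2\kappa)}$. This is the partition function of $\SLE_\kappa(\underline\rho)$, and $\mathcal AZ=0$ \cite{SW,Kyt}. Hence the generator of \eqref{eq:hat} is $Z^{-1}\mathcal AZ$. By Proposition~\ref{prop:kyt}(ii) its kernel is preserved by
\begin{equation}\label{eq:L}
\begin{split}
\sL_k:=Z^{-1}\cL_{-k}Z={}&\sum_i\xi_k(X_i)\partial_{X_i}+\delta_k+\frac{\mathbf c}{12}[z^{-k-2}]\mathcal Sf\\
&+\frac1{4\kappa}\sum_{i,i'}\rho_i\rho_{i'}\frac{\xi_k(X_i)-\xi_k(X_{i'})}{X_i-X_{i'}}+\frac{4-\kappa}{4\kappa}\sum_i\rho_i\xi_k'(X_i),
\end{split}
\end{equation}
where the diagonal quotients are $\xi_k'(X_i)$. All coefficients here are polynomials. In the coordinates $(b,L,x)$ the first sum is
\begin{equation}\label{eq:field}
\xi_k(b)\partial_b+\big(\xi_k(b)-\xi_k(b-L)\big)\partial_L+\sum_{j=0}^n\frac{\xi_k(X_j)-x_j\xi_k(b)-(1-x_j)\xi_k(b-L)}L\,\partial_{x_j}.
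\end{equation}
The coefficient of $\partial_{x_j}$ is a polynomial which vanishes at $x_j=0$ and $x_j=1$. So the last sum is a combination of the $\Theta_l$, with coefficients homogeneous of degree $k$ in $(b,L,f)$.

\subsection{Solving for the moments}

Let $\widehat\sL_k$ be obtained from $\sL_k$ by deleting the $\Theta_l$ terms and setting all $x_j=1$. For a partition $I=(k_1,\dots,k_m)$ of $K$, define
\[
O_I=\sL_{k_1}\cdots\sL_{k_m}(L^\lambda u_\lambda),\qquad
P_I^\lambda(b,L,f)=L^{-\lambda}\,\widehat\sL_{k_1}\cdots\widehat\sL_{k_m}L^\lambda .
\]
Then $P_I^\lambda$ is a homogeneous polynomial of degree $K$. The function $O_I$ is a finite sum of terms $L^\lambda Q(b,L,f)\,\cD u_\lambda(x)$, with $Q$ homogeneous of degree $K$ and $\cD\in\mathfrak D$. All coefficients are polynomial in $\lambda$. We write $\cD_I^\lambda u_\lambda$ for the value of $O_I$ at $b=L=1$, $f=\mathrm{id}$. Inside expectations, $(b,L,f)$ denotes the value at time $T$, so that $L=\psi'(1)$.

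\begin{lemma}\label{lem:desc}
If $\lambda<\lambda_*-K$, then $\E[L^\lambda P_I^\lambda(b,L,f)]=\cD_I^\lambda u_\lambda(x(0))$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:u}(ii), the generator of \eqref{eq:hat} annihilates $L^\lambda u_\lambda$ on configurations of distinct points. So it annihilates $O_I$ there. By Proposition~\ref{prop:u}(i), $O_I$ is smooth for $x\in\Delta''$, and the equation extends by continuity to all such $x$ with $0<x_0<x_1$. As in Proposition~\ref{prop:mart}, $O_I$ is then a local martingale on $(0,T)$. By Proposition~\ref{prop:u}(iii) and \eqref{eq:fk}, it is continuous on $[0,T]$ and bounded by $CL^{\lambda+K}\le C$. Hence it is a martingale.

At time $T$ all $x_j$ equal $1$. At this point $u_\lambda=1$, while $\Theta_l\cD u_\lambda=0$ for every $\cD\in\mathfrak D$ by Proposition~\ref{prop:u}(iii). By induction on $m$, the terminal value of $O_I$ is $L^\lambda P_I^\lambda$.
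\end{proof}

\begin{lemma}\label{lem:basis}
If $\lambda<\lambda_*$, then the polynomials $P_I^\lambda(b,0,f)$, with $I$ a partition of $K$, form a basis of the homogeneous polynomials of degree $K$ in $b,f_2,f_3,\dots$.
\end{lemma}
\begin{proof}
We have $\sum_i\rho_i=\kappa-4-\rho_*$. By \eqref{eq:L} and \eqref{eq:field}, at $L=0$ the operator $L^{-\lambda}\widehat\sL_kL^\lambda$ reduces to the operator $\cL_{-k}$ for the single variable $b$, with weight
\[
h_*=h(\kappa-4-\rho_*)+\lambda=-\frac{(\kappa-4)^2}{16\kappa}+\lambda-\lambda_* .
\]
Thus $P_I^\lambda(b,0,f)=\cL_{-k_1}\cdots\cL_{-k_m}1$. By the Kac determinant formula \cite[Lecture 8]{KR}, the Verma module of central charge $\mathbf c$ and weight $h_*$ is irreducible unless $h_*=\frac{(\kappa j-4j')^2-(\kappa-4)^2}{16\kappa}$ for some positive integers $j,j'$. This is excluded by $\lambda<\lambda_*$. By Proposition~\ref{prop:kyt}(i), the submodule generated by $1$ is therefore isomorphic to the Verma module, and our polynomials are linearly independent. Their number is the number of partitions of $K$, which is the dimension of the space.
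\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jet}]
Let $Q(b,f)$ be homogeneous of degree $K$, and let $\lambda<\lambda_*-K$. By Lemma~\ref{lem:basis} we can write uniquely
\[
Q=\sum_Ia_I(\lambda)P_I^\lambda(b,L,f)+\sum_{i=1}^KL^iQ_i(b,f),
\]
where $Q_i$ is homogeneous of degree $K-i$ and all coefficients are rational in $\lambda$. Lemma~\ref{lem:desc} gives
\begin{equation}\label{eq:recursion}
\E[L^\lambda Q]=\sum_Ia_I(\lambda)\,\cD_I^\lambda u_\lambda(x(0))+\sum_{i=1}^K\E[L^{\lambda+i}Q_i].
\end{equation}
Since $\lambda+i<\lambda_*-(K-i)$, induction on $K$ gives a formula of the stated form for $Q$. By Lemma~\ref{lem:end}, at time $T$ we have
\[
f(\sx(z))-b=\frac{(1-a)\psi'(1)}{\psi(z)-1}.
\]
Expanding at $z=1$ expresses $d_k$ as a polynomial of degree at most $k$ in $b,f_2,\dots,f_k$. This proves the formula for $P$.

By \eqref{eq:fk}, the variables $L^{-1}$ and $L^{-k}d_k$ are bounded. For a fixed $\mu<\lambda_*$ we have computed all their joint moments under the finite measure $L^\mu\,d\P$. These determine the joint law of the Taylor coefficients of $\psi$ at $1$, and hence the law of $\psi$.

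In the case of Corollary~\ref{cor}(a) we have $x(0)=(0,0)$. By Proposition~\ref{prop:u}(iii), $\cD u_\lambda(0,0)=(\cD1)(0,0)\,u_\lambda(0,0)$ for $\cD\in\mathfrak D$, which gives the stated form. Since $|P|\le CL^K$, the left side is real analytic for $\lambda<\lambda_0-K$, and the identity extends to that range.
\end{proof}

We end with an example for the process $\SLE_\kappa(\rho_-;\rho_+)$ of \cite{AHS}, so that $\rho_1=\rho_-$ and $\rho_*=0$. Put
\[
k_\lambda(\rho)=2(2\lambda+1)h(\rho)+\lambda(\lambda-1),\qquad e_\lambda=16\lambda^2-10\lambda+\mathbf c(2\lambda+1).
\]
The formulas for $\xi_1$ and $\xi_2$ give
\[
\big(2(2\lambda+1)\widehat\sL_2-3\widehat\sL_1^2\big)L^\lambda=L^\lambda\big(k_\lambda(\rho_+)L^2-e_\lambda f_2\big).
\]
At time zero, $X_0$ and $X_1$ coincide with $X_+$ instead of $X_\infty$. So the same computation applies there, with $\rho_-+\rho_++2$ in place of $\rho_+$ and with the extra factor $u_\lambda(0,0)$. Since $\mathcal S\psi(1)=-6f_2$, we obtain, for $\lambda<\lambda_0-2$ with $e_\lambda\ne0$ and $p=1+\rho_-/2$,
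\begin{equation}\label{eq:schwarzian}
\E\big[\psi'(1)^\lambda\,\mathcal S\psi(1)\big]=\frac6{e_\lambda}\Big(k_\lambda(\rho_-+\rho_++2)\,\sm(\lambda,p)-k_\lambda(\rho_+)\,\sm(\lambda+2,p)\Big).
\end{equation}

\end{document}
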